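\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\st}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{A linear bound in the stable classification of Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Lefschetz fibrations of genus $g\ge2$ over the same surface, with equal
signatures and equal numbers of singular fibers of each type, are known to
become isomorphic after enough fiber sums with a universal fibration. We prove
that $C(r+h)$ fiber sums suffice, where $r$ is the number of singular fibers and
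$h$ is the genus of the base. The constant $C$ depends only on the universal
fibration, which may be any fibration over $S^2$ with surjective monodromy. In
particular, the number of stabilizations can be chosen independently of the
vanishing cycles. We deduce that one stabilization suffices for long fiber sums
of fibrations of bounded size.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Donaldson \cite{Do}, every closed symplectic 4--manifold has a
blow-up which carries a Lefschetz fibration. The classification of these
fibrations is therefore closely tied to that of symplectic 4--manifolds. We
begin by fixing the terminology.

\begin{definition}\label{d:lf}
Let $M$ and $B$ be closed connected oriented manifolds of dimensions 4 and 2. A
\emph{Lefschetz fibration} $f\colon M\to B$ is a smooth map with connected
fibers and finitely many critical points, which have distinct images and are
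modelled on $(z_1,z_2)\mapsto z_1z_2$ in complex coordinates compatible with
the orientations.
\end{definition}

We always assume that the genus $g$ of the fiber is at least 2. Then $f$ is
determined up to isomorphism by its monodromy, a homomorphism from the
fundamental group of the set of regular values to the mapping class group
$\Map_g$ \cite{Kas,Mat}. The monodromy around a critical value is the positive
Dehn twist $T_c$ along a vanishing cycle $c$, and the \emph{type} of the
singular fiber is the topological type of $c$. We take all vanishing cycles to
be essential, since the others come from blow-ups and can be set aside.

Classification results up to isomorphism exist in genus 1 \cite{Mo} and, under
additional hypotheses, in genus 2 \cite{ST}. In general one classifies up to
stabilization by fiber sums. Auroux \cite{Au1,Au2} found for each $g$ a
fibration $f^0_g$ over $S^2$ with the following property. If two fibrations
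$f,f'$ over $S^2$ have the same signature, the same numbers of singular fibers
of each type, and sections of the same self-intersection, then
$f\#nf^0_g\cong f'\#nf^0_g$ for all large $n$. Endo, Hasegawa, Kamada and
Tanaka \cite{EHKT} removed the hypothesis on sections and allowed any base.

For $g\ge3$, neither proof bounds $n$ in terms of the invariants. The value
obtained depends on a rewriting of one monodromy into the other by means of a
presentation of $\Map_g$, and hence on the vanishing cycles. One cannot simply
take a maximum, because there can be infinitely many fibrations with the same
genus and the same number of singular fibers \cite{Ko,LS}. Uniform bounds are
known in low genus. Zhang \cite{Zh} obtained them for torus fibrations with
general singularities. In genus 2 over $S^2$, the holomorphicity theorem of
Siebert and Tian \cite{ST} leads to a bound which is linear in the number of
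reducible fibers \cite[Theorem 2]{Kam}. We know of no earlier bound independent
of the vanishing cycles when $g\ge3$. Our main result gives a linear one.

\begin{theorem}\label{t:main}
Let $u$ be a genus $g$ Lefschetz fibration over $S^2$ whose monodromy is onto
$\Map_g$, for instance $u=f^0_g$. There is a constant $C$, depending only on
$u$, with the following property. Let $f$ and $f'$ be genus $g$ Lefschetz
fibrations over a surface of genus $h$, and assume that:

{\rm(i)} their total spaces have the same signature;

{\rm(ii)} they have the same number of singular fibers of each type, $r$ in all.

\noindent Then $f\#nu$ and $f'\#nu$ are isomorphic for every $n\ge C(r+h)$.
\end{theorem}

Conditions (i) and (ii) are clearly necessary. The hypothesis on $u$ is
necessary too. If a nontrivial $u$ has a proper subgroup as its monodromy
group, so do the untwisted sums $ku$, whereas suitably twisted sums of many
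copies of $u$ have the same invariants and surjective monodromy.

The best conceivable statement is that $n=1$ always suffices for a suitable
$u$. We can neither prove nor disprove this, and we do not know whether the
linear bound is optimal. Theorem \ref{t:main} does give $n=1$ for a large class
of fibrations.

\begin{theorem}\label{t:one}
For all $g\ge2$ and $m$ there is a number $r_0$ with the following property.
Let $u,f,f'$ be as in Theorem \ref{t:main}, with $h=0$ and $r\ge r_0$. Suppose
that $f$ and $f'$ are both fiber sums, with arbitrary gluing maps, of
fibrations having at most $m$ singular fibers each. Then $f\#u\cong f'\#u$.
\end{theorem}

The device of trading a negative Dehn twist for a copy of the universal
fibration is Auroux's \cite[Lemma 13]{Au2}. It shows that the quantity to
control is the number of negative twists present at one time during a
rewriting. We bound this number by an induction over subsurfaces, in the spirit
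of Masur and Minsky \cite{MM2}. Each step uses the principle that a surface in
a hyperbolic space has area linear in its Euler characteristic, apart from thin
annuli. Related arguments were used by Ol'shanskii \cite{Ol} for hyperbolic
groups, and by Bowditch \cite{Bo2} and Dahmani and Fujiwara \cite{DF} in
finiteness theorems for subgroups of mapping class groups.

Section \ref{s:moves} introduces moves on factorizations and states Theorem
\ref{t:triv}, which says that every fibration can be trivialized using few
critical points. Section \ref{s:curves} contains the hyperbolic geometry, and
Section \ref{s:tilings} proves Theorem \ref{t:triv}. Theorems \ref{t:main} and
\ref{t:one} are deduced in Section \ref{s:proof}.

\section{Factorizations and moves}\label{s:moves}

Fix a closed oriented surface $\Sigma$ of genus $g$. From now on a
\emph{fibration} may also have negative critical points, with monodromy
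$T_c^{-1}$. Those of Definition \ref{d:lf} are called \emph{positive}. A
fibration is \emph{irreducible} if its vanishing cycles are nonseparating.

A \emph{factorization} is a finite sequence of twists $T_c^{\pm1}$. Once the
fiber over a boundary point has been identified with $\Sigma$, a fibration over
a disc is described by a factorization, which is unique up to Hurwitz
equivalence $\sim$. We write $F^\phi$ for the conjugate of $F$ by $\phi$, and
$\bar F$ for the formal inverse of $F$.

\begin{definition}
Let $\LL$ be a set of pairs of factorizations with equal products. An
\emph{$\LL$--move} replaces the part of a fibration over a disc, described by
one member of a pair in $\LL$, with the fibration described by the other.
Replacing the empty factorization with $T_c\cdot T_c^{-1}$ is a \emph{birth},
and the reverse is a \emph{death}.
\end{definition}

\begin{theorem}\label{t:triv}
There are a finite set $\LL$ and a constant $C_0$, depending only on $g$, with
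the following property. Every fibration with $r$ critical points over a closed
surface $B$ of genus $h$ can be transformed into the product $\Sigma\times B$
by $\LL$--moves and isomorphisms, through fibrations with at most $C_0(r+h)$
critical points.
\end{theorem}

No bound is claimed on the number of moves.

We call an object \emph{bounded} if it belongs to a finite list which depends
only on $g$. For a configuration in a fiber that has not been identified with a
standard surface, this is meant up to homeomorphism. A \emph{move} is an
$\LL$--move given by a bounded pair. When a statement has bounded data among
its hypotheses, the lists and the $O(\,\cdot\,)$ constants in its conclusion
depend on the lists for those data. The induction in Section \ref{s:tilings}
has depth at most $3g-3$, so in the end everything depends only on $g$.

Let $Y$ be a component of $\Sigma$ cut along a possibly empty multicurve, with
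one marked point on each boundary circle. Its complexity $\xi(Y)$ is the number
of curves in a pants decomposition. Let $H(Y)$ be the group of isotopy classes
of orientation-preserving homeomorphisms of $Y$ which permute the marked
points. The subgroup $\Map(Y)$ fixing each marked point has finite index and is
generated by finitely many twists \cite{FM}. The boundary twists generate a
free abelian group $T(Y)$, central in $\Map(Y)$, and $\bar H(Y)=H(Y)/T(Y)$ is
the mapping class group of the interior of $Y$.

A \emph{$Y$--fibration} over a compact surface $P$ is a fibration with fiber
$Y$, in which vanishing cycles may be parallel to the boundary. It is
\emph{framed} if a point has been chosen continuously on each boundary circle
of each fiber. Its monodromy then lies in $H(Y)$.

Our $Y$--fibrations will be codimension zero pieces of $M$, lying over an
immersion of the interior of $P$ into $B$. Such a piece can be modified over
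the interior of $P$ while the rest of $M$ is left alone. An isotopy of $P$,
applied to this piece only, moves some of the critical values in $B$.
Generically they stay distinct from the others, so the isomorphism class of $f$
does not change. A move on the piece is a move on $f$, because an isotopy first
shrinks its disc until it embeds in $B$ and contains no other critical value.
The immersion may be arbitrarily complicated, and this will play no role.

Triangulations may have loops and multiple edges. Consider a framed
$Y$--fibration over a triangulated surface, with critical values off the edges,
and with the fiber over each vertex identified with $Y$. A triangle is
\emph{tame} if the transports along its three sides are bounded elements of
$H(Y)$, and the fibration over it is described, from one of its corners, by a
bounded factorization. The triangulation is tame if all its triangles are.

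\begin{lemma}\label{l:flip}
Let $\TT$ and $\TT'$ be triangulations of a connected surface $P$ which agree
on $\partial P$ and have at most $N$ triangles. Suppose that $\TT$ is tame for
a framed $Y$--fibration. Then moves and isotopies in the interior of $P$, with
$O(N)$ critical points throughout, make $\TT'$ tame, with the same
identifications at the boundary vertices. If $Y=\Sigma$ and $P$ is closed, the
fibration can be made trivial in this way.
\end{lemma}

\begin{proof}
Fix a finite symmetric set $S\subset H(Y)$ which meets every coset of
$\Map(Y)$, taking $S=\{1\}$ if $Y=\Sigma$. A birth, followed by sliding one of
the new critical values across an edge, multiplies the transport along that
edge by a twist. A bounded number of these operations per edge brings the
transport along every interior edge into $S$. All transports now lie in a fixed
finite set. By one move in each triangle, we replace its factorization with one
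chosen once and for all as a function of its three transports, the empty one if
their product is trivial. Call the result \emph{normalized}. If $Y=\Sigma$ and
$P$ is closed, a normalized fibration is trivial.

Two triangulations with the same vertices and the same boundary are related by
isotopies and flips of edges \cite{Ha}. So we can pass from $\TT$ to $\TT'$,
through triangulations with at most $N$ triangles, by isotopies, flips, and the
subdivision of a triangle into three or its inverse.

Suppose that one such operation is applied to a normalized triangulation. Draw
the new edges close to old ones, so that each new transport is a product of at
most two old ones, and all critical values concerned lie in one new triangle.
The new triangulation is then tame, with bounds that do not depend on the
earlier operations, and we normalize it again. Thus a single finite list of
moves serves for the whole sequence, and each triangle always contains a
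bounded number of critical values. At the end, we apply the accumulated isotopy
to the fibration.
\end{proof}

\section{Families of curves over a surface}\label{s:curves}

In this section $\xi(Y)\ge1$. Let $\CC(Y)$ be the curve graph of $Y$, with
distance $d$. It is the Farey graph when $\xi(Y)=1$. For a subsurface $Z$,
possibly an annulus, $\pi_Z$ is the projection to $\CC(Z)$ and $d_Z$ is the
distance between projections. We use the following results.

\begin{enumerate}
\item[(C1)] The graph $\CC(Y)$ is connected and Gromov hyperbolic, and the
stable translation lengths of pseudo-Anosov classes have a positive lower bound
\cite{MM1}. The action of $\bar H(Y)$ is acylindrical: for each $\epsilon$
there are $R,K$ such that at most $K$ elements move each of two given points at
distance $\ge R$ by at most $\epsilon$ (\cite{Bo1}; this is elementary for the
Farey graph).

\item[(C2)] For each large enough $D$ there is an $A$ with the following
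property. A cyclic sequence of $n$ curves, with consecutive distances at most
$D$, extends to a labelling of the vertices of a disc with at most $An$
triangles, in which adjacent labels are at distance at most $D$. This is the
linear isoperimetric inequality for hyperbolic spaces \cite[III.H.2]{BH}.

\item[(C3)] If $\xi(Y)\ge3$, a loop of length $n$ in the curve complex bounds a
simplicial disc with $O(n)$ triangles \cite[Theorem 4.1]{We}.

\item[(C4)] The map $\pi_Z$ is uniformly Lipschitz along paths of curves which
all cut $Z$ \cite{MM2}. If $d_Z(a,b)$ is uniformly bounded over all
$Z\subseteq Y$ cut by both $a$ and $b$, then the intersection number of $a$ and
$b$ is bounded (\cite[Theorem 2.10]{Wa}, after \cite{CR}).

\item[(C5)] The group $\bar H(Y)$ acts properly and cocompactly on the locally
finite graph of markings. Two markings are at bounded distance if and only if
all their distances $d_Z$ are uniformly bounded \cite{MM2}. There is an
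equivariant map $\kappa$ from triples of markings to markings such that, for
every $Z$, the projection of $\kappa(a,b,c)$ is uniformly close to a center of
the triangle $\pi_Z(a),\pi_Z(b),\pi_Z(c)$ \cite[Theorem 3.2]{BM}.
\end{enumerate}

Given a $Y$--fibration, a \emph{labelled triangulation} of its base has a curve
in the fiber over each vertex. Adjacent labels are compared by transport along
the edge.

\begin{lemma}\label{l:fill}
A cycle of bounded length in $\CC(Y)$ is the boundary of a labelled disc with a
bounded number of triangles, in which adjacent labels have bounded intersection
number.
\end{lemma}

\begin{proof}
For $\xi(Y)=1$ use Farey triangles, and for $\xi(Y)\ge3$ use (C3). For
$\xi(Y)=2$ we induct on the length, starting from length 3. The cycle splits
into two shorter ones if two nonconsecutive vertices are equal or disjoint, or
if some curve is disjoint from two vertices at least three steps apart. Assume
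that neither happens.

A curve $z$ which is not on the cycle is then disjoint from at most one vertex.
Indeed, two distinct curves disjoint from $z$ intersect each other, so they are
not consecutive. They have $z$ as their only common neighbor, so they are not
two steps apart. Now let $Z$ be a proper subsurface, with core or boundary
curve $z$. If $Z$ is not an annulus, only $z$ fails to cut it. If $Z$ is an
annulus, only $z$ and its neighbors do. In both cases the vertices which cut
$Z$ form a connected part of the cycle. By (C4) all intersection numbers
between vertices are bounded, and any triangulation by diagonals will do.
\end{proof}

The next lemma shortens thin annuli. To \emph{bend} a fibration over an annulus
is to cut it along the core and reglue by an element commuting with the
monodromy.

\begin{lemma}\label{l:neck}
Consider a $Y$--fibration without critical points over an annulus. Let $p,q$ be
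curves in the fibers over two points on opposite boundary circles, each moved a
distance at most $L$ by the monodromy. After some bendings, there is an
embedded arc joining the two points along which $d(p,q)\le C(L)$. These
bendings are realized by moves, with a bounded number of critical points
throughout. Neither this number nor the list of moves depends on $L$.
\end{lemma}

\begin{proof}
Choose a framing, and use any embedded arc to identify the two fibers. Let
$\hat x\in H(Y)$ be the monodromy and $x$ its image in $\bar H(Y)$. By
changing the arc we can replace $q$ with any $x^jq$.

If $x$ is pseudo-Anosov, then by (C1) the $\langle x\rangle$--orbits of $p$ and
$q$ are quasigeodesics, with constants depending on $L$, and with the same
endpoints. By the Morse lemma some $x^jq$ is within $C(L)$ of $p$.

If $x$ is reducible of infinite order, some curve $o$ has an orbit of diameter
at most 1. The distinct elements $1,x,\dots,x^K$ move $p$ by at most $KL$. By
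hyperbolicity they move each point of a geodesic $[o,p]$, outside a final
segment of length about $KL$, by at most a constant $\epsilon$ independent of
$K$ and $L$. Taking $K$ as in (C1) gives $d(o,p)\le C(L)$, and the same holds
for $q$.

Suppose finally that $x$ has finite order $k$. There are finitely many
conjugacy classes of such elements, so we may assume that $x$ is bounded. Fix a
base marking $o$, let $\mu$ be a marking containing $p$, and put
\[
\nu_0=\mu,\qquad \nu_j=\kappa(o,\nu_{j-1},x^j\mu),\qquad \nu=\nu_{k-1}.
\]
Approximating by a tree, we see that for every $Z$ the projection $\pi_Z(\nu)$
is uniformly close to the point nearest to $\pi_Z(o)$ in the convex hull of the
$\pi_Z(x^j\mu)$. By equivariance the same holds for $x\nu$ and $xo$, with the
same hull. Since $xo$ is at bounded distance from $o$, (C5) shows that $x\nu$
is at bounded distance from $\nu$. Taking $Z=Y$ shows that $\pi_Y(\nu)$ is
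within $C(L)$ of $p$.

By properness and cocompactness, the markings which $x$ moves a bounded
distance form finitely many orbits of the centralizer of $x$. Let $G$ be the
finite index subgroup of this centralizer which fixes each end of $Y$. It
follows that $p$ is within $C(L)$ of the orbit $G\pi_Y(o)$, and so is $q$.
Hence $d(p,zq)\le C(L)$ for some $z\in G$.

The group $G$ is finitely generated, since up to finite groups it is the
mapping class group of the quotient orbifold \cite{MH}. So it is enough to bend
by one generator at a time. Lift a generator to $y\in\Map(Y)$, and put
$t=\hat xy\hat x^{-1}y^{-1}\in T(Y)$. Since $\hat x^k\in T(Y)$ commutes with
$y$, we have $t+xt+\dots+x^{k-1}t=0$ in additive notation. The group $T(Y)$ is
a permutation module, so $t=s-xs$ for some $s\in T(Y)$. Replacing $y$ with
$ys$, we get a lift which commutes with $\hat x$. This choice depends only on
$x$, because $T(Y)$ is central in $\Map(Y)$.

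Fix a factorization $F$ of $y$. Create $F\cdot\bar F$ by births, and carry the
critical values of $F$ once around the annulus. They return as $F^{\hat x}$,
which depends only on $x$ and has product $y$. One move now removes
$F^{\hat x}\cdot\bar F$. The net effect is to bend by $y$ or its inverse,
according to the direction of travel.
\end{proof}

\begin{proposition}\label{p:section}
Let $P$ be a compact connected surface whose boundary is divided into
$\ell\ge1$ edges. Consider a $Y$--fibration over $P$ without critical points,
with labels at the boundary vertices such that adjacent labels have bounded
intersection number. After bendings as in Lemma \ref{l:neck}, these data extend
to a labelled triangulation of $P$ with $O(\ell+|\chi(P)|)$ triangles, in which
adjacent labels have bounded intersection number.
\end{proposition}

\begin{proof}
Put $N=\ell+|\chi(P)|$. Choose a bounded $D$ as in (C2), larger than the
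distances between adjacent boundary labels. Call a labelled triangulation
\emph{admissible} if it extends the boundary data and adjacent labels are at
distance at most $D$. Such triangulations exist: cut $P$ into a disc along
arcs, label the arcs by paths in $\CC(Y)$, and apply (C2). Among all fibrations
reached by our bendings, and all admissible triangulations, choose one with the
least number $t$ of triangles. We first show that $t=O(N)$. By (C2) we may
assume that $P$ is not a disc.

Make the triangles equilateral with unit sides, and give each point the label
of a nearest vertex of a triangle containing it. A path of length at most $1/4$
stays in the open star of the vertex nearest to its starting point, so its end
labels are at distance at most $D$. Hence an embedded graph with $k$ edges and
total length $\lambda$ can be subdivided into at most $k+4\lambda$ edges, along
each of which the label moves by at most $D$. We shall cut $P$ into discs along
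a short graph.

Let $\rho$ be the function, affine on triangles, whose value at a vertex is the
combinatorial distance to $\partial P$. Each triangle meets at most one of the
level sets $\rho=j+\frac12$ with $j\in\Z$, in a segment of length $\frac12$.
Given an integer $R\ge1$, we can therefore choose a residue class of $j$ modulo
$R$ whose level sets have total length at most $t/R$. Discard the components
which bound discs, and let $\Gamma$ be the union of the others. Call the
components of $P$ cut along $\Gamma$ \emph{pieces}. No piece is a disc.

We claim that a piece $Q$ can be reduced to a disc by cutting successively
along $b_1(Q)$ arcs of length at most $2R+6$. From any point there is a path to
$\partial P$ along which $\rho$ does not increase, going first to a vertex and
then down along edges. Thus a discarded circle bounds its disc on the side
where $\rho$ is larger, and every point of $Q$ outside these discs is joined to
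$\partial Q$ by a path of length at most $R+2$ which avoids them.

Represent a nonzero class in $H_1(Q,\partial Q;\Z/2)$ by a cycle avoiding the
discs. Divide it into segments of length at most 1, and join their ends to
$\partial Q$. This writes the class as a sum of paths of length at most $2R+5$
with ends on $\partial Q$, and one of them is homologically nonzero. Perturb it
slightly, and smooth each double point in the way that keeps it connected. We
obtain an embedded nonseparating arc. Cutting along it lowers $b_1$ and does
not increase distances to the boundary, so the claim follows by induction.

Call a component of $\Gamma$ \emph{short} if its length is at most $R$. There
are at most $t/R^2$ other components. The components of $\Gamma$ fall into
$O(N)$ isotopy classes. If a class contains several short ones, call the
annulus between the two outermost of these a \emph{neck}. An annular piece
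outside the necks is adjacent to $\partial P$ or to a component which is not
short, so there are at most $\ell+2t/R^2$ such pieces. The pieces with $\chi<0$
have total first Betti number at most $2|\chi(P)|$.

Form a graph from $\partial P$, the components of $\Gamma$ not interior to a
neck, and the arcs given by the claim in the pieces outside the necks. Arcs
ending on $\partial P$ are slid so as to end at vertices, and the edges of
$\partial P$ are not subdivided. After subdivision of the rest, this graph has
at most $c\,(t/R+RN)$ edges, where $c$ is an absolute constant.

In each neck, choose a vertex of the graph on each boundary circle. Their
labels are moved by at most $(4R+1)D$ by the monodromy. After bending, Lemma
\ref{l:neck} gives an arc across the neck which can be labelled using at most
$C(R)$ edges. All complementary regions are now discs, and we fill them by
(C2). Minimality gives
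\[
t\le 2Ac\,(t/R+RN)+C'(R)\,N .
\]
Taking $R$ to be the least integer $\ge4Ac$, we conclude that $t=O(N)$.

It remains to pass from bounded distances to bounded intersection numbers.
Subdivide each interior edge along a geodesic in $\CC(Y)$. The labels of a
boundary edge form a bounded pair, so they are joined by a bounded path. We
insert this path next to the edge, and triangulate the polygon between them by
diagonals. Each original triangle now yields a cycle of bounded length in
$\CC(Y)$, which we fill using Lemma \ref{l:fill}.
\end{proof}

\section{Trivialization with few critical points}\label{s:tilings}

We shall cut the fibers along more and more curves, until only pairs of pants
remain, and then reassemble them. Disjoint subsurfaces may need unrelated
triangulations of the base, whose common refinement is not under control. For
this reason we triangulate a space in which each subsurface has its own sheet.

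A \emph{field} on a fibration assigns to each $b\in B$ a possibly empty
multicurve $\mathbf c(b)$ in the fiber, subject to two conditions. First, there
is a finite polyhedral decomposition of $B$, with the critical values in open
2--cells, such that the curves of $\mathbf c$ are parallel along each open
cell. Second, at a point $b$ of the 1--skeleton, $\mathbf c(b)$ consists of
exactly those curves which belong to $\mathbf c$ on all adjacent 2--cells. We
realize the curves by disjoint circles which vary continuously and avoid the
critical points. Away from the critical values the space of such choices is
contractible, so we may adjust them as convenient.

A \emph{tile} over $b$ is a component of the fiber cut along $\mathbf c(b)$.
Let $W$ be the space of pairs $(b,Y)$ with $Y$ a tile over $b$. It is
topologized so that $(b',Y')$ is close to $(b,Y)$ when $b'$ is close to $b$ and
$Y'\subseteq Y$. This is a compact 2--dimensional polyhedron. The \emph{nearby
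curves} at $(b,Y)$ are the curves inside $Y$ which belong to $\mathbf c(b')$
for points $b'$ arbitrarily close to $b$. They need not be disjoint from each
other.

\begin{definition}
A \emph{tiling} is a field together with a triangulation of $W$ such that:

(a) along each open simplex, the projection to $B$ is an immersion and the tile
is parallel;

(b) at each vertex, the tile and its nearby curves form a bounded
configuration.

\noindent Its \emph{size} is the number of triangles, and its \emph{level} is
the largest complexity of the tile of a triangle.
\end{definition}

A \emph{framing} of a tiling is a continuous choice of a marked point on each
curve of the field. Each closed triangle then carries a framed fibration whose
fiber is its tile. A \emph{chart} at a vertex $(b,Y)$ is a trivialization of
the family of surfaces $Y$ near $b$, in which the nearby curves and all marked
points are constant, and which identifies this configuration with one of a
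finite list of models. For every subsurface cut out of a model by some of its
curves, fix an identification with a standard surface of the same topological
type. Charts then identify the tile at each corner of each triangle with a
standard surface. The tiling is \emph{tame} if it has a framing and charts for
which every triangle is tame.

\begin{proposition}\label{p:tame}
Consider a tiling of size $N$ in which each triangle carries at most one
critical point, lying over its interior. The tiling can be made tame by moves
and isotopies which do not disturb the field, with $O(N)$ critical points
throughout.
\end{proposition}

We argue by induction on the level.

\begin{lemma}\label{l:pants}
Proposition \ref{p:tame} holds for tilings of level $0$.
\end{lemma}

\begin{proof}
Thicken each curve of the field to an annulus. We first choose marked points
independently on the two boundary circles of these annuli, and then make them
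match.

At each vertex, identify the tile with a model. This gives marked points on the
boundary of the tile and on both sides of each nearby curve. The two points of
each such pair are joined by a preferred arc across the annulus.

Let $e$ be an edge, with tile $Y$. On the two sides of $e$ the field cuts $Y$
along two pants decompositions. They have no curve in common, since such a
curve would belong to the field along $e$. So either they fill $Y$, or $Y$ is a
pair of pants. They are bounded in the models at both ends of $e$. Therefore,
modulo boundary twists, the transport along $e$ is one of finitely many
homeomorphisms between subsurfaces of models. For each of these we fix, once
and for all, an extension of the marked points and preferred arcs along $e$.
The transports along the sides of all triangles are then bounded.

The tile of a triangle is a pair of pants, so the product of its three
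transports is a bounded product $\tau$ of boundary twists. The marked points
extend over the triangle if the twists at the critical points of its tile have
product $\tau$. We arrange this by a bounded number of births along the three
boundary curves, placing one point of each pair in the tile and the other in
the adjacent annulus. Every triangle is now tame, and the annuli contain $O(N)$
critical points.

The pairs $(b,c)$ with $c\in\mathbf c(b)$ form the interior of a compact
surface $P$, over which the annuli form a fibration. The isotopy classes of
arcs joining the two marked points of an annulus are permuted simply
transitively by the twists about its core. So they form a principal
$\Z$--bundle over $P$ minus the critical values, with monodromy $\pm1$ around
each of these. Along $\partial P$ the curve $c$ lies inside the tile of an edge
or vertex of $W$, and the preferred arcs trivialize the bundle there.

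Consequently there is a choice of arcs which is parallel outside a compact
1--manifold in the interior of $P$, and jumps by one twist across it. The
endpoints of this 1--manifold are the critical values. We remove each interval
by sliding one endpoint along it to the other, followed by a death. We remove
the circles one at a time, by a birth, a slide around the circle and a death.
The arcs are then parallel everywhere. Collapsing the annuli to curves and the
arcs to marked points gives the required framing and charts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tame}]
Let the level be $m\ge1$. Take the closed triangles whose tiles have complexity
$m$. Glue two of their sides whenever they are the same edge of $W$ and the two
tiles coincide along it. This gives a compact surface $P$ with a triangulation
$\TT$. At an interior edge or vertex of $P$, the curves bounding the tile are
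present on all sides, so they belong to the field. Thus the interior of $P$ is
an open subset of $W$, immersed in $B$. Each component of $P$ carries a
$Y$--fibration for some $Y$ with $\xi(Y)=m$. We treat every component as
follows.

\smallskip\emph{Step 1: adding one curve to each tile over $P$.}
Let $e$ be an edge of $\partial P$. On the other side of $e$, some curve of the
field cuts $Y$. Otherwise $Y$ would lie in a tile on that side, would equal it
by the maximality of $m$, and $e$ would be interior to $P$. By surgery of this
curve with $\partial Y$ we get a curve $c_e\in\CC(Y)$. At each end of $e$,
adding the curves $c_e$ to the nearby curves still gives a bounded
configuration. In particular $c_e$ and $c_{e'}$ have bounded intersection
number when $e$ and $e'$ are consecutive.

Remove a small disc around each critical value in $P$, and one more disc if $P$
is closed. Put one vertex on each new boundary circle. Label it by the
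vanishing cycle, or by any curve if there is no vanishing cycle or if it is
parallel to $\partial Y$. The monodromy around the circle fixes this label. On
the original boundary, put a vertex labelled $c_e$ at the midpoint of each edge
$e$. Now apply Proposition \ref{p:section}. After bendings, we get a labelled
triangulation whose number of triangles is at most a constant times that of
$\TT$ on this component.

Pass to the dual decomposition, which has one polygon for each vertex, and add
each removed disc to the polygon adjoining it. We can arrange that each edge
$e$ of $\partial P$ is a side of the polygon labelled $c_e$. Each label extends
to a parallel curve over its polygon. Coning each polygon from an interior
point gives a triangulation $\TT'$ of $P$ which agrees with $\TT$ on
$\partial P$, and which has at most one critical value in each triangle.

Add the new curves to the field over the open polygons, and extend over the
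1--skeleton by the second condition in the definition of a field. Let $W'$ be
the new space of tiles. Triangulate $W$ by $\TT'$ in $P$ and as before
elsewhere. Along each open simplex, the new field is parallel inside the old
tile. So each simplex lifts to at most $2g-2$ simplices of $W'$, and these
triangulate $W'$. Condition (b) holds over the old vertices by the choice of
the $c_e$. Over a vertex interior to $P$ there are at most three new nearby
curves, with bounded intersection numbers, so it holds there too. We have
obtained a tiling of size $O(N)$ and level less than $m$.

\smallskip\emph{Step 2: removing the new curves.}
By induction we can make the new tiling tame. Now forget the new curves. A
vertex of $W$ lifts to several vertices of $W'$, whose tiles fit together along
curves with matching marked points. The union of their charts is a chart for
$W$, after enlarging the list of models.

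Triangles outside $P$ remain tame. Over a triangle of $\TT'$, the tile $Y$ is
the union of one or two tiles of $W'$. Since the marked points match, the
transport along a side is determined by the transports of these smaller tiles,
so it is bounded. After isotopies in the smaller tiles, the factorization over
the triangle is the concatenation of theirs, so it is bounded too. Thus $\TT'$
is tame for the framed $Y$--fibration over $P$.

Finally, Lemma \ref{l:flip} makes $\TT$ tame, with $O(N)$ critical points
throughout. This changes nothing outside the tiles over the interior of $P$.
The identifications at the interior vertices of $\TT$ serve as charts, because
these vertices have no nearby curves. So the original tiling is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:triv}]
We may assume that $r+h\ge1$. Take the empty field, for which $W=B$, and a
triangulation with $O(r+h)$ triangles, each containing at most one critical
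value. Proposition \ref{p:tame} makes it tame, and Lemma \ref{l:flip} then
makes the fibration trivial.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:one}}\label{s:proof}

Let $U$ be a factorization of the identity describing $u$. We use the following
facts from \cite[Lemma 6]{Au2}. Up to Hurwitz equivalence, a factorization of
the identity equals its cyclic permutations and commutes with every
factorization. If its factors generate $\Map_g$, it also equals its conjugates.

\begin{lemma}\label{l:sum}
{\rm(a)} A fiber sum in which one summand has surjective monodromy does not
depend on the gluing map. In particular, $f\#u$ is unchanged when the gluing
maps in a fiber sum decomposition of $f$ are changed.

{\rm(b)} For each nonseparating curve $c$ there is a positive factorization
$U_c$ with $U\sim T_c\cdot U_c$. The Hurwitz class of $U_c\cdot U$ does not
depend on the choice of $U_c$.
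\end{lemma}

\begin{proof}
(a) Sliding the gluing disc around a loop in that summand changes the gluing
map by the monodromy of the loop. For the second statement, place $u$ on one
side of the gluing concerned.

(b) Separating twists do not generate $\Map_g$, so $U$ has a nonseparating
factor. Conjugation and cyclic permutation give $U_c$. If $U'_c$ is another
choice, then $U_c\cdot U\sim U_c\cdot T_c\cdot U'_c\sim U\cdot U'_c\sim
U'_c\cdot U$.
\end{proof}

Let $f$ be a fibration with $\nu(f)$ negative critical points, all
nonseparating, and let $n>\nu(f)$. Replace each factor $T_c^{-1}$ with $U_c$,
and add $n-\nu(f)$ copies of $u$. By Lemma \ref{l:sum} the result is a well
defined isomorphism class of positive fibrations, which we denote by $\st fn$.
It is obtained from $f\#nu$ by $\nu(f)$ deaths, and equals $f\#nu$ if $f$ is
positive. Whenever the terms are defined, we have:

\begin{enumerate}
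\item[(S1)] $\st fn$ is unchanged by nonseparating births and deaths, and by
changes of the gluing maps in a fiber sum decomposition of $f$.

\item[(S2)] If $e,e'$ are fibrations over $S^2$ with $\st ek=\st{e'}k$, then
$\st{f\#e}n=\st{f\#e'}n$ for all $n\ge\nu(f)+k$.
\end{enumerate}

Both follow from Lemma \ref{l:sum} and the relation $T_c\cdot U_c\sim U$.

Let $\iota(f)\in\Z^2$ be the pair formed by the signed number of critical
points and the signature. It is additive under fiber sums, by Novikov
additivity. For a fibration $e$ over $S^2$, let $\bar e$ be described by the
inverse factorization. Reflecting the base shows that
$\iota(\bar e)=-\iota(e)$. In particular births and deaths preserve $\iota$.
The Betti numbers of the total space give $|\iota(f)|=O(r+h+1)$ for a fibration
with $r$ critical points over a base of genus $h$.

We need the known stable classification only for finitely many fibrations over
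$S^2$. The statement we use is this (\cite{Au1} for $g=2$, and
\cite[Theorem 4.2]{EHKT} for $g\ge3$). The fibration $f^0_g$ is positive and
irreducible, and its monodromy is surjective. Two positive fibrations over
$S^2$ satisfying (i) and (ii) become isomorphic after adding enough copies of
it.

\begin{lemma}\label{l:stable}
If $e,e'$ are irreducible fibrations over $S^2$ with $\iota(e)=\iota(e')$, then
$\st ek=\st{e'}k$ for all large $k$.
\end{lemma}

\begin{proof}
The positive fibrations $\st ek$ and $\st{e'}k$ have the same $\iota$, and the
same numbers of reducible fibers of each type as $ku$. So they become
isomorphic after adding copies of $f^0_g$. The untwisted sum
$f^0_g\#\bar f^0_g$ is made trivial by deaths, so by (S1) some multiple of $u$
is the sum of $f^0_g$ and a positive fibration. Hence adding copies of $u$ also
suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
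Put $N=r+h$, which we may assume to be positive.

We first eliminate separating twists. For each type of separating curve, choose
a representative $c$ and a factorization $F_c$ of $T_c$ into nonseparating
twists. For any fibration $e$, let $e^\flat$ be obtained by replacing each
separating twist with a corresponding conjugate of $F_c$ or $\bar F_c$. Two
such conjugates differ by an element of the stabilizer of $c$, which is
finitely generated. So the different choices of $e^\flat$ are related by moves
given by the pairs $(F_c,F_c^\phi)$ and their inverses, with $\phi$ a
generator. For suitable choices, an $\LL$--move on $e$ becomes a move on
$e^\flat$ from a finite list. Theorem \ref{t:triv} therefore gives a sequence
of irreducible fibrations
\[
f^\flat=f_0,\ f_1,\ \dots,\ f_l=\Sigma\times B ,
\]
each with $O(N)$ critical points, in which consecutive terms differ by a move
from a fixed finite list of pairs of irreducible factorizations.

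Nonseparating births change $T_c$ into $(T_c\cdot\bar F_c)\cdot F_c$. So they
change $f$ into $f^\flat\#s$, where $s$ is a sum of fibrations described by
$T_c\cdot\bar F_c$, one for each reducible fiber. By (ii), the same summands
occur for $f'$. By (i) and (ii), $f^\flat$ and $f'^\flat$ then have the same
invariant $\iota$, which we call $\lambda$.

The values of $\iota$ on irreducible fibrations over $S^2$ form a subgroup
$\Lambda\subset\Z^2$. Fix such fibrations $e_i$ representing a basis of
$\Lambda$. For $a\in\Lambda$, let $E(a)$ be the shortest sum of copies of the
$e_i$ and $\bar e_i$ with invariant $a$. It has $O(|a|)$ critical points.

Suppose that $f_{j+1}$ is obtained from $f_j$ by replacing $F$ with $F'$, and
let $e$ be described by $\bar F\cdot F'$. Then deaths change a suitable sum
$f_j\#e$ into $f_{j+1}$. In particular $\iota(f_{j+1})=\iota(f_j)+\iota(e)$.
Since $\iota(f_l)=0$, all the $\iota(f_j)$ lie in $\Lambda$, and
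$a_j=\lambda-\iota(f_j)$ satisfies $|a_j|=O(N)$.

Only finitely many fibrations $e$ can occur. By Lemma \ref{l:stable} there is
one $k$, depending only on $u$, such that $\st ek=\st{E(\iota(e))}k$ for all of
them. Moreover, up to gluing maps, $E(\iota(e))\#E(a_{j+1})$ is the sum of
$E(a_j)$ and a bounded number of pairs $e_i\#\bar e_i$, which can be created by
births. By (S1) and (S2),
\begin{align*}
\st{f_j\#E(a_j)\#s}n
 &=\st{f_j\#E(\iota(e))\#E(a_{j+1})\#s}n\\
 &=\st{f_j\#e\#E(a_{j+1})\#s}n
  =\st{f_{j+1}\#E(a_{j+1})\#s}n .
\end{align*}
All the fibrations involved have $O(N)$ critical points, so these equalities
hold for every $j$ as soon as $n\ge CN$, with $C$ depending only on $u$. Since
$a_0=0$ and $a_l=\lambda$, we obtain
\[
f\#nu=\st{f^\flat\#s}n=\st{(\Sigma\times B)\#E(\lambda)\#s}n .
\]
The right hand side is the same for $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
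Discard the trivial summands. By Lemma \ref{l:sum}(a), in the presence of $u$
we may reorder and reglue the others freely.

Associate to each summand the vector formed by its signature and its numbers of
singular fibers of each type. These vectors lie in a finite set $V$ depending
only on $g$ and $m$. By Gordan's lemma, the nonnegative integer solutions of
$\sum_{v\in V}a_vv=\sum_{v\in V}b_vv$ form a finitely generated monoid. So we
can group the summands as $f=p_1\#\cdots\#p_l$ and $f'=p'_1\#\cdots\#p'_l$, in
such a way that each pair $p_i,p'_i$ satisfies (i) and (ii) and has at most
$m'$ singular fibers, with $m'$ depending only on $g$ and $m$. By Theorem
\ref{t:main} there is an $n$, depending only on $g$ and $m$, such that
$p_i\#nf^0_g\cong p'_i\#nf^0_g$ for all $i$.

Let $\tau_1\cdots\tau_k$ be a factorization describing $nf^0_g$, and put
$r_0=m'+mk$. We replace the $p_i$ with the $p'_i$ one at a time. At each stage,
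at least $k$ of the original summands of $f$ or $f'$ are present outside the
group being replaced. Each has a nonseparating vanishing cycle \cite{Sm}. After
regluing, we can therefore describe $k$ of them by factorizations
$\tau_j\cdot F_j$ for $1\le j\le k$. These are factorizations of the identity,
so they can be nested:
\[
(\tau_1\cdot F_1)\cdots(\tau_k\cdot F_k)\sim
(\tau_1\cdots\tau_k)\cdot(F_k\cdots F_1).
\]
Thus their sum contains $nf^0_g$ as a summand. We use it to replace $p_i$ with
$p'_i$, and then undo the nesting. After $l$ steps, $f\#u$ has become $f'\#u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au1} D.~Auroux, \emph{Fiber sums of genus 2 Lefschetz fibrations},
Turkish J. Math. 27 (2003), 1--10.

\bibitem{Au2} D.~Auroux, \emph{A stable classification of Lefschetz
fibrations}, Geom. Topol. 9 (2005), 203--217.

\bibitem{BM} J.~Behrstock, Y.~Minsky, \emph{Centroids and the rapid decay
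property in mapping class groups}, J. London Math. Soc. 84 (2011);
arXiv:0810.1969.

\bibitem{Bo1} B.~Bowditch, \emph{Tight geodesics in the curve complex}, Invent.
Math. 171 (2008), 281--300.

\bibitem{Bo2} B.~Bowditch, \emph{Atoroidal surface bundles over surfaces},
Geom. Funct. Anal. 19 (2009), 943--988.

\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{CR} Y.-E.~Choi, K.~Rafi, \emph{Comparison between Teichm\"uller and
Lipschitz metrics}, J. London Math. Soc. 76 (2007), 739--756.

\bibitem{DF} F.~Dahmani, K.~Fujiwara, \emph{Copies of one-ended groups in
mapping class groups}, Groups Geom. Dyn. 3 (2009), 359--377.

\bibitem{Do} S.~Donaldson, \emph{Lefschetz pencils on symplectic manifolds},
J. Differential Geom. 53 (1999), 205--236.

\bibitem{EHKT} H.~Endo, I.~Hasegawa, S.~Kamada, K.~Tanaka, \emph{Charts,
signatures, and stabilizations of Lefschetz fibrations}, Geom. Topol. Monogr.
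19 (2015), 237--267; arXiv:1403.7946.

\bibitem{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Ha} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl.
40 (1991), 189--194.

\bibitem{Kam} S.~Kamada, \emph{Chart description for genus-two Lefschetz
fibrations and a theorem on their stabilization}, Topology Appl. 159 (2012);
arXiv:1106.0569.

\bibitem{Kas} A.~Kas, \emph{On the handlebody decomposition associated to a
Lefschetz fibration}, Pacific J. Math. 89 (1980), 89--104.

\bibitem{Ko} M.~Korkmaz, \emph{Noncomplex smooth 4--manifolds with Lefschetz
fibrations}, Int. Math. Res. Not. (2001), 115--128.

\bibitem{LS} S.~E.~B.~Lee, C.~Serv\'an, \emph{Infinitely many Lefschetz pencils
on ruled surfaces}, arXiv:2602.10051.

\bibitem{MH} C.~Maclachlan, W.~Harvey, \emph{On mapping-class groups and
Teichm\"uller spaces}, Proc. London Math. Soc. 30 (1975), 496--512.

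\bibitem{MM1} H.~Masur, Y.~Minsky, \emph{Geometry of the complex of curves I:
Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{MM2} H.~Masur, Y.~Minsky, \emph{Geometry of the complex of curves II:
Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{Mat} Y.~Matsumoto, \emph{Lefschetz fibrations of genus two: a
topological approach}, in: Topology and Teichm\"uller spaces, World Scientific,
1996, 123--148.

\bibitem{Mo} B.~Moishezon, \emph{Complex surfaces and connected sums of complex
projective planes}, Lecture Notes in Math. 603, Springer, 1977.

\bibitem{Ol} A.~Yu.~Ol'shanskii, \emph{Diagrams of homomorphisms of surface
groups}, Siberian Math. J. 30 (1989), 961--979.

\bibitem{ST} B.~Siebert, G.~Tian, \emph{On the holomorphicity of genus two
Lefschetz fibrations}, Ann. of Math. 161 (2005), 959--1020.

\bibitem{Sm} I.~Smith, \emph{Lefschetz fibrations and the Hodge bundle}, Geom.
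Topol. 3 (1999), 211--233.

\bibitem{Wa} Y.~Watanabe, \emph{Intersection numbers in the curve graph with a
uniform constant}, arXiv:1502.06367.

\bibitem{We} R.~Webb, \emph{Contractible, hyperbolic but non-CAT(0) complexes},
Geom. Funct. Anal. 30 (2020); arXiv:2004.08593.

\bibitem{Zh} Y.~Zhang, \emph{Classification of torus fibrations over $S^2$ up
to fibre sum stabilisation}, arXiv:2304.09562.

\end{thebibliography}

\end{document}
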